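\documentclass[10pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\newcommand{\1}[1]{\mathbf{1}_{#1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Universal limit theorems for random walks\\ with arbitrary Markovian absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary random walk in $\R^d$ that is absorbed with a probability depending arbitrarily on time, position and step. If it survives $n$ steps with probability at least $cn^{-1/2}(\log n)^{\gamma}$ for some $\gamma>1/2$, then the walk conditioned to survive converges to a Doob transform. This is false for $\gamma=1/2$. If the survival probability is at least $cn^{-1/2}$, then the conditioned walk either forgets its first steps or splits into exactly two phases, and this bound is sharp as well. For centered walks with finite variance that are lattice or have a density, the two phases rescale to Brownian meanders in opposite half-spaces. Nothing is assumed about the geometry of the absorption.
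\end{abstract}

\section{Introduction}
\subsection{General introduction}

Let $S_n=X_1+\dots+X_n$ be a random walk in $\R^d$ whose i.i.d.\ increments have law $p$, and suppose that the walk is absorbed at a random time $\tau$. The basic problem of persistence theory is to describe the probability of the event $\{\tau>n\}$ and the walk conditioned on it. The two classical cases are absorption on a half-line, see \cite{Bolthausen1976}, \cite{Bertoin1994}, and absorption on a finite set. In the second case, Kesten and Spitzer \cite{Kesten1963} proved for recurrent lattice walks that the survival probabilities from two starting points have a limiting ratio, and scaling limits were found in \cite{Belkin1972}.

Many other mechanisms have been studied, each by a method adapted to its shape. We mention absorption at a constant rate below zero \cite{Kemperman1961}, on a bounded Borel set \cite{Vysotsky2015} and outside a cone \cite{Denisov2015}. Rey and Teixeira \cite{Rey2024} ask when a simple random walk with position-dependent absorption can be conditioned to survive, and they study this question for the conditioning on leaving a large set.

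Two results suggest that there is a common structure behind these examples. Buck \cite{Buck2018} considers centered walks on $\R$ with finite variance. He assumes that surviving $k$ zero-crossings is exponentially unlikely, that two limit theorems hold up to the first crossing, and that $\P(\tau>n)\ge cn^{-1/2}$. He deduces that $n^{1/2}\P(\tau>n)$ converges and that the scaling limit is a mixture of two processes, one on each side of zero. Collet, Mart\'inez and San Mart\'in \cite{Collet2003}, building on \cite{Benedicks1980}, consider Brownian motion absorbed on a subset of a hyperplane. They show that either the survival probability is of larger order than $t^{-1/2}$ and there is one extremal positive harmonic function, or it is of order $t^{-1/2}$ and there are two.

In both works, a hyperplane with its two sides is part of the model. We show that the picture is in fact forced by the lower bound on the survival probability alone. No assumption on the dimension or on the shape of the absorbing region is needed, and moments are needed only for the scaling limit. The hyperplane becomes a conclusion.

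Our model is the following. Let $q_n\colon\R^d\times\R^d\to[0,1]$, $n\ge1$, be measurable functions. Let $U_1,U_2,\ldots$ be i.i.d., uniform on $[0,1]$ and independent of the walk. We set
\[
\tau:=\inf\{n\ge1\colon U_n>q_n(S_{n-1},S_n)\}.
\]
This covers every Markovian absorption mechanism. It does not cover those mechanisms in \cite{Buck2018} that remember the age of the current excursion or a hidden random input. Some restriction on memory is unavoidable: a mechanism that remembers $X_1$ can favor different values of $X_1$ in turn while absorbing arbitrarily slowly.

We state the results in the next subsection. Section~\ref{sec:examples} contains applications and the counterexamples that prove sharpness. The tools are developed in Section~\ref{sec:aux}, and the main results are proved in Section~\ref{sec:proofs}.

\subsection{Main results}

We write
\[
u_n:=\P(\tau>n),\qquad \P^{(n)}:=\P(\,\cdot\mid\tau>n),\qquad \F_k:=\sigma(S_1,\dots,S_k).
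\]
The letter $c$ denotes positive constants whose value may vary. A probability measure $\Q$ on path space is called a \emph{Doob transform} if there are measurable functions $h_k\ge0$ with $\Q(E)=\E[h_k(S_k);E,\tau>k]$ for all $k$ and $E\in\F_k$.

Our first result identifies the rate of survival that guarantees that the walk can be conditioned to survive forever.

\begin{thm}\label{thm:ratio}
Let $p$ and $(q_n)$ be arbitrary, and assume that, for some $\gamma>1/2$,
\begin{equation}\label{eq:log}
u_n\ge c\,n^{-1/2}(\log n)^{\gamma},\quad\text{for all }n\ge1.
\end{equation}
\begin{enumerate}
\item[(a)] There is a Doob transform $\Q$ such that $\P^{(n)}\to\Q$ in total variation on $\F_k$, for every $k$.
\item[(b)] Suppose also that the walk lives on $\Z^d$, that $q_n$ does not depend on $n$, and that the absorbed chain is irreducible on the set $D$ of points that it can reach. Let $\P_x$ refer to the walk started at $x$. Then, for $x\in D$,
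\[
\frac{\P_x(\tau>n)}{\P_0(\tau>n)}\to h(x)\in(0,\infty),\qquad\text{and}\qquad h(x)=\E_x[h(S_1);\tau>1].
\]
\end{enumerate}
For $\gamma=1/2$, statement (a) is false, even for weak convergence and even if $q_n$ does not depend on $n$.
\end{thm}

Next, we assume only that
\begin{equation}\label{eq:C}
u_n\ge c\,n^{-1/2},\quad\text{for all }n\ge1,\tag{C}
\end{equation}
which is condition (C3) of \cite{Buck2018}. We say that the conditioned walk \emph{forgets its beginning} if, for every $k$ and $E\in\F_k$,
\[
\sup_{F\subseteq\R^d\text{ Borel}}\big|\P^{(n)}(E,\,S_n\in F)-\P^{(n)}(E)\,\P^{(n)}(S_n\in F)\big|\to0,\quad\text{as }n\to\infty.
\]
A simple random walk on $\Z$ that is absorbed when it returns to zero does not forget its beginning, since its first step decides on which side it stays. Our second result shows that, under \eqref{eq:C}, a choice between two alternatives is all that can ever be remembered.

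\begin{thm}\label{thm:two}
Let $p$ and $(q_n)$ be arbitrary and assume \eqref{eq:C}. If the conditioned walk does not forget its beginning, then there are two distinct Doob transforms $\Q_\pm$, non-increasing positive sequences $(a_n^\pm)$ and Borel partitions $\R^d=D_n^+\cup D_n^-$ such that, for every $k$ and $E\in\F_k$,
\begin{equation}\label{eq:two}
\sum_{m\le n}\big|\P(E,\,S_m\in D_m^\pm,\,\tau>m)-a_m^\pm\,\Q_\pm(E)\big|=o\Big(\sum_{m\le n}u_m\Big).
\end{equation}
Both phases are present, in the sense that $\limsup_n n\min(a_n^+,a_n^-)/\sum_{m\le n}u_m>0$. Moreover,
\begin{equation}\label{eq:SA}
\sum_{m=0}^n a_m^+a_{n-m}^-\to K\in(0,\infty).
\end{equation}
The statement is false if \eqref{eq:C} is replaced by $u_n\ge\eps_nn^{-1/2}$ for large $n$, for any given sequence $\eps_n\to0$.
\end{thm}

For the probabilities of staying in $(0,\infty)$ and in $(-\infty,0]$, the sum in \eqref{eq:SA} equals one by Sparre Andersen's formula. So the two phases behave like complementary half-spaces. Under finite variance, this becomes literally true in the scaling limit.

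Let $\hat S_n\in C([0,1],\R^d)$ be the linear interpolation of $\hat S_n(m/n):=S_m/\sqrt n$. For a unit vector $e$, let $W^e$ be the process whose component along $e$ is a standard Brownian meander and whose component in $e^\perp$ is an independent standard Brownian motion. We assume that
\begin{equation}\label{eq:V}
\begin{gathered}
\E[X_1]=0,\quad \mathrm{Cov}(X_1)=\mathrm{Id},\\
X_1\text{ has a density or takes values in a translate of a lattice.}
\end{gathered}\tag{V}
\end{equation}
Any non-degenerate covariance matrix is reduced to this case by a linear map.

\begin{thm}\label{thm:scaling}
Assume \eqref{eq:C} and \eqref{eq:V}, and suppose that the conditioned walk does not forget its beginning. Then the objects in Theorem~\ref{thm:two} can be chosen such that, for a slowly varying function $L$ and all $k$ and $E\in\F_k$,
\[
a_n^\pm\sim\sqrt{K/\pi}\;L(n)^{\pm1}n^{-1/2},\qquad
\P(E,\tau>n)=a_n^+\Q_+(E)+a_n^-\Q_-(E)+o(u_n).
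\]
Further, there are unit vectors $e_n$ such that, for every bounded continuous function $\Phi$ on $C([0,1],\R^d)$,
\[
\E[\Phi(\hat S_n)\mid\tau>n]-\frac{a_n^+\,\E[\Phi(W^{e_n})]+a_n^-\,\E[\Phi(W^{-e_n})]}{a_n^++a_n^-}\to0 .
\]
\end{thm}

The factor $L$ cannot be omitted, see Section~\ref{sec:examples}.

The proofs start from the following idea. If the conditioned walk remembers an event $E$, then the signed measure $\P(E,S_n\in\cdot\,,\tau>n)-\lambda\P(S_n\in\cdot\,,\tau>n)$ has, for a suitable $\lambda$, a large positive part and a large negative part. These parts evolve like two absorbed walks with disjoint supports. Any such pair satisfies a Wiener--Hopf factorization up to an error term of constant sign (Lemma~\ref{lem:WH}). We then show that a pair for which this error is small is rigid: each member determines the other (Lemma~\ref{lem:unique}), and under \eqref{eq:V} both are asymptotically supported by half-spaces (Lemma~\ref{lem:half}).

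Several ingredients have predecessors. Exact factorizations for general pairs of stopping times are due to Greenwood and Shaked \cite{Greenwood1978}. Lemma~\ref{lem:WH} plays the role of the monotonicity formulas for functions with disjoint supports in \cite{ACF1984} and \cite{Caffarelli1993}. We regard this elementary lemma as a variant of these ideas and claim no priority for it. Lemma~\ref{lem:half} is analogous to the rigidity of two-plane solutions in that theory, see \cite{AKN2022}. We use none of these results in the proofs.

\section{Examples}\label{sec:examples}

To check \eqref{eq:log} or \eqref{eq:C}, it suffices to exhibit one strategy for survival. In particular, both conditions remain true when absorption is reduced in any way.

\begin{itemize}
\item \emph{Absorption inside a half-space:}\\
Suppose that the walk is never absorbed while it stays in $\{x\cdot e>0\}$. If $X_1\cdot e$ is non-degenerate and either symmetric or centered with finite variance, then \eqref{eq:C} holds by \eqref{eq:SAclassic} below. If $\liminf_n\P(S_n\cdot e>0)>1/2$, then \eqref{eq:log} holds. The mechanism in the other half-space is irrelevant.

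\item \emph{Absorption inside a wedge:}\\
Let $X_1$ be centered with identity covariance and $\E|X_1|^{2+\delta}<\infty$. Suppose that absorption occurs only in $A\times\R^{d-2}$, where $A$ is a planar sector with vertex $0$ and opening $\alpha<\pi$. By \cite{Denisov2015}, applied to the complementary sector, $u_n\ge cn^{-\pi/(4\pi-2\alpha)}$. Hence Theorem~\ref{thm:ratio} applies to the walk avoiding any Borel subset of the wedge.

\item \emph{Soft absorption:}\\
Let $S$ be the simple random walk on $\Z^d$, $d\ge3$. Let the absorption probability at $x$ be less than one everywhere and at most $\eps|x|^{-2}$ for large $|x|$. Since $\E[(1+|S_m|^2)^{-1}]\le c_d/m$, Jensen's inequality gives \eqref{eq:log} if $\eps$ is small enough. So the conditioning on $\{\tau>n\}$ has a limit. This complements \cite{Rey2024}.

\item \emph{L\'evy processes:}\\
A L\'evy process that is absorbed outside an open set or at a position-dependent rate fits into our model when observed at integer times. Here $q_n(x,y)$ is the survival probability of the bridge from $x$ to $y$.
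\end{itemize}

We now prove the sharpness assertions. The first two counterexamples share a construction. Let $S=(Y,Z)$, where $Y$ is a walk on $\R$, and $Z$ is an independent walk whose steps are uniform on the three standard basis vectors of $\R^3$. We call $Z_1$ the \emph{color} of the path and label the colors modulo $3$. The path is \emph{waiting} at time $n$ if $Z_n$ lies on a coordinate axis, which has probability $3^{1-n}$. Waiting paths are not absorbed. We will choose times $2\le t_1<t_2<\ldots$ inductively. A path that stops waiting at time $n$ is absorbed, unless $n=t_j$ and its color is $j$. In that case it belongs to \emph{generation} $j$, an event of probability $2\cdot3^{-t_j}$. Since $n$ is the sum of the coordinates of $Z_n$, all rules below are functions of $(S_{n-1},S_n)$ alone.

\begin{itemize}
\item \emph{Theorem~\ref{thm:ratio} fails for $\gamma=1/2$:}\\
Let $Y$, $y_n^+$ and $v_n$ be as in Lemma~\ref{lem:cauchy} below. We absorb a non-waiting path whenever $Y$ jumps from $(0,\infty)$ to $(-\infty,0]$. At time $t_j$, we also absorb all paths of earlier generations with $Y_{t_j}\le0$. The paths of generation $1$ that stay positive are never absorbed, so that $u_n\ge c\,y_n^+\ge c\,n^{-1/2}(\log n)^{1/2}$.

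Let $t_j\le n<t_{j+1}$. Generation $j$ contributes at least $2\cdot3^{-t_j}v_n$ to $u_n$. The earlier generations contribute at most
\[
\P(Y_m>0\text{ for }t_j\le m\le n)\le y_n^+/y_{t_j}^+,
\]
by Harris' inequality. Since $v_n/y_n^+\to\infty$, we can choose $t_{j+1}$ so large that the color is $j$ with $\P^{(t_{j+1}-1)}$-probability at least $1-1/j$. Hence the conditioned law of $S_1$ does not converge.

\item \emph{Condition \eqref{eq:C} cannot be weakened:}\\
Let $\eps_n\to0$ and let $Y$ be the simple random walk. We absorb non-waiting paths when $Y=0$, and we absorb generation $j$ at time $t_j$ unless $(-1)^jY_{t_j}>0$. If left alone, generation $j$ then has mass asymptotic to $\beta_jn^{-1/2}$, with $\beta_j>0$. Consecutive generations live on opposite sides of zero, so we can thin out or remove either of them without touching the other.

Suppose that only generation $j-1$ is alive just before $t_j$, and that its mass would stay above $\eps_nn^{-1/2}$ from then on. At a much later time, we thin out the larger of the generations $j-1$ and $j$ so that their asymptotic constants agree. If this time is late enough, then from then on both masses are within a factor $2$ of each other and larger than $\eps_nn^{-1/2}$. The sign of $Y_n$ then reveals the color, up to the negligible waiting paths. Afterwards we remove generation $j-1$. We choose $t_{j+1}$ so large that color $j$ accounts for a fraction at least $1-1/j$ of $\sum_{m<t_{j+1}}u_m$.

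Thus $u_n\ge\eps_nn^{-1/2}$ for large $n$, and the walk does not forget its beginning. The laws $\sum_{m\le n}\P(Z_1\in\cdot\,,\tau>m)/\sum_{m\le n}u_m$ have three linearly independent limit points, which rules out \eqref{eq:two}.

\item \emph{The factor $L$ is needed:}\\
Here we borrow the idea of square-summable perturbations from \cite{Allen2020}. Let $S$ be the simple random walk on $\Z$, absorbed when it touches or crosses a wall that is initially at $0$. If the wall is eventually at rest, the two sides have masses asymptotic to $\beta^\pm n^{-1/2}$. Moving the wall by $\lfloor\eps\sqrt T\rfloor$ at a late time $T$ multiplies $\beta^\pm$ by a factor which tends, as $T\to\infty$, to
\[
\E[(M\mp\eps)^+]/\E[M]=1\mp\eps\sqrt{2/\pi}+O(\eps^2),
\]
where $M$ has the Rayleigh law. Perform such moves at rapidly increasing times with $\eps=\pm1/j$, choosing the signs so that the partial sums are bounded and divergent. Each move increases the mass on one side, so \eqref{eq:C} holds. The ratio of the two masses oscillates between positive constants, and so $L$ does not converge.
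\end{itemize}

\section{Auxiliary results}\label{sec:aux}

\subsection{Notation}

For a finite signed measure on $\R^d$, we write $\|\cdot\|$ for the total mass of its variation and $(\cdot)^\pm$ for its positive and negative parts. A \emph{space-time measure} is a sequence $\alpha=(\alpha_n)_{n\ge0}$ of such measures. The convolution $(\alpha*\beta)_n:=\sum_{j=0}^n\alpha_j*\beta_{n-j}$ is commutative and associative. We set
\[
I:=(\delta_0,0,0,\ldots),\qquad \Pi:=(0,p,0,\ldots),\qquad G:=(p^{*n})_{n\ge0},
\]
so that $G*(I-\Pi)=I$. For real $N\ge2$, let
\[
\theta_N:=1-1/N,\qquad \|\alpha\|_N:=\sum_{n\ge0}\theta_N^n\|\alpha_n\|.
\]
Then $\|\alpha*\beta\|_N\le\|\alpha\|_N\|\beta\|_N$, with equality if $\alpha,\beta\ge0$. For integer $N$, we have $\sum_{n<N}\|\alpha_n\|\le\ee\|\alpha\|_N$.

We call $\mu$ a \emph{subsolution} if $\mu_0=\delta_0$ and $0\le\mu_n\le\mu_{n-1}*p$ for $n\ge1$. In this case,
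\[
\kappa_\mu:=I-(I-\Pi)*\mu
\]
is non-negative and vanishes at time $0$. Moreover, $\mu_n\le p^{*n}$ and $\|\mu_n\|$ is non-increasing. Hence the average $N^{-1}\|\mu\|_N$ is non-increasing in $N$, and
\begin{equation}\label{eq:double}
\|\mu\|_N\le\|\mu\|_{2N}\le2\|\mu\|_N.
\end{equation}
For $k\ge1$, two subsolutions $\mu,\nu$ are called \emph{$k$-disjoint} if $\mu_n$ and $\nu_n$ are mutually singular for all $n\ge k$. For such a pair, we define
\begin{gather*}
C(\mu,\nu):=(I-\Pi)*\mu*\nu,\\
J_n(\mu,\nu):=\sum_{j=0}^n\|\mu_j\|\|\nu_{n-j}\|,\qquad
\Gamma_N(\mu,\nu):=\frac{\|\mu\|_N\|\nu\|_N}{N}.
\end{gather*}

These pairs arise as follows. Let $\rho_n:=\P(S_n\in\cdot\,,\tau>n)$. For a bounded $\F_k$-measurable $f$, let $\rho^f_n:=\E[f;S_n\in\cdot\,,\tau>n]$ for $n\ge k$, and $\rho_n^f:=0$ for $n<k$. If $|f|\le1$, the \emph{pair generated by $f$} is
\[
\mu_n:=(\rho_n^f)^+,\quad\nu_n:=(\rho_n^f)^-\quad\text{for }n\ge k,\qquad \mu_n:=\nu_n:=\rho_n\quad\text{for }n<k.
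\]
For $n\ge k$, the measure $\rho^f_{n+1}$ is the image of $\rho^f_n$ under a non-negative kernel that is dominated by the kernel of the walk. Thus $\pm\rho_{n+1}^f\le(\rho_n^f)^\pm*p$. Since also $(\rho_k^f)^\pm\le\rho_k$, the pair consists of $k$-disjoint subsolutions.

Finally, $\varphi_t$ denotes the density of a standard Brownian motion in $\R^d$ at time $t$.

\subsection{Auxiliary results for random walks}

We use the following classical facts. For any real-valued walk $Y$,
\begin{equation}\label{eq:SAclassic}
\sum_{n\ge0}s^n\,\P(Y_1,\dots,Y_n>0)=\exp\Big(\sum_{n\ge1}\frac{s^n}{n}\P(Y_n>0)\Big),\quad 0\le s<1.
\end{equation}
Together with Karamata's Tauberian theorem for monotone sequences, this gives the asymptotics of these probabilities; see Sections XII.7 and XIII.5 in \cite{Feller1971}.

Under \eqref{eq:V}, let $\xi:=0$ if $X_1$ has a density. Otherwise, let $\xi$ be independent of $S$ and uniform on a fundamental cell of the lattice generated by the differences of points in the support of $p$. The local limit theorems of Gnedenko and Prokhorov (see \cite{Spitzer1976} and \cite{Bally2016}) give
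\begin{equation}\label{eq:llt}
\mathrm{Law}\big((S_n+\xi)/\sqrt n\big)\to\varphi_1(z)\di z\quad\text{in total variation.}
\end{equation}

By Frullani's integral, the law $\Lambda:=\ee^{-t}\varphi_t(z)\di t\di z$ on $(0,\infty)\times\R^d$ is infinitely divisible, with no Gaussian part and no drift. Its L\'evy measure is $t^{-1}\Lambda$, which integrates $t+|z|$. By the Wiener--Hopf factorization of Brownian motion (Chapter VI in \cite{Bertoin1996}), the corresponding law with L\'evy measure $\1{\{z\cdot e>0\}}t^{-1}\Lambda$ is
\begin{equation}\label{eq:WHBM}
\Lambda^e:=\sqrt2\,\ee^{-t}\,t^{-1}(z\cdot e)^+\varphi_t(z)\di t\di z.
\end{equation}

The next lemma is needed only for the first counterexample.

\begin{lem}\label{lem:cauchy}
There is a real-valued walk $Y$ with the following properties. First, $y_n^\pm:=\P(\pm Y_1,\dots,\pm Y_n>0)\sim c_\pm n^{-1/2}(\log n)^{\pm1/2}$. Second, the probability $v_n$ that none of the first $n$ steps leads from $(0,\infty)$ to $(-\infty,0]$ satisfies $v_n/y_n^+\to\infty$.
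\end{lem}

\begin{proof}
For $0<a\le1/2$, the function $\exp(-|x|^a(|x|-\mathrm ix))$ is the characteristic function of a stable law of index $1+a$, because $|\tan(\pi(1+a)/2)|\ge1$. So we can define $Y$ by
\[
\E[\ee^{\mathrm ixY_1}]=\exp\Big(-|x|-\frac\pi2(|x|-\mathrm ix)\,\eta(|x|)\Big),\qquad \eta(x):=\int_0^{1/2}x^a\di a.
\]
Then $Y_n/n$ converges to the Cauchy law. Since $Y_1$ has an independent Cauchy summand, it has a density, and $\P(Y_1>x)\ge c/x$ for $x\ge1$. From $|x^a-1|\le a|\log x|(1+\sqrt x)$, we get
\[
\eta(x/n)=\frac1{\log n}+O\Big(\frac{(1+|\log x|)(1+\sqrt x)}{\log^2n}\Big).
\]
Hence, by Fourier inversion,
\begin{align*}
\P(Y_n>0)&=\frac12+\frac1\pi\int_0^\infty\ee^{-x-\frac\pi2x\eta(x/n)}\sin\Big(\frac\pi2x\,\eta(x/n)\Big)\frac{\di x}{x}\\
&=\frac12+\frac1{2\log n}+O\Big(\frac1{\log^2n}\Big).
\end{align*}
The first assertion follows from \eqref{eq:SAclassic}.

By \cite{Doney1985}, $Y_m/m$ converges in law when conditioned on $Y_1,\dots,Y_m<0$. So there is $b\ge1$ with
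\[
\P(Y_1,\dots,Y_m<0,\ Y_m>-bm)\ge y_m^-/2,\quad\text{for all }m.
\]
We decompose at the time of the minimum and reverse the steps before it. This shows that, for $b\le m\le n$, a walk started at height at least $m$ stays positive for $n$ steps with probability at least
\[
\sum_{1\le j\le m/b}\tfrac12\,y_j^-y_{n-j}^+\ge c\,m\,y_m^-\,y_n^+.
\]
Now consider the paths that are negative up to time $m$ with $Y_m>-bm$, then make a jump larger than $(b+1)m$, and stay positive afterwards. Summing over $m$ gives
\[
\liminf_{n\to\infty}\frac{v_n}{y_n^+}\ge c\sum_{m\ge b}(y_m^-)^2=\infty.\qedhere
\]
\end{proof}

\subsection{Auxiliary results for random walks with absorption}

\begin{lem}\label{lem:WH}
Let $\mu,\nu$ be $k$-disjoint subsolutions.
\begin{enumerate}
\item[(a)] We have $C_n\le p^{*n}$ for all $n$, $C_n\le0$ for $n\ge k$, and $\sum_n\|C_n\|\le2k$.
\item[(b)] We have $(\mu*\nu)_n\le kp^{*n}$ and $(n+1)\|\mu_n\|\|\nu_n\|\le J_n\le k$. The sequence $(J_n)_{n\ge k-1}$ decreases to a limit $J_\infty\ge0$.
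\item[(c)] We have $\Gamma_N\le k$, $\Gamma_N\to J_\infty$, and $\Gamma_{N'}\le\Gamma_N+k^2/N$ for $N\le N'$.
\end{enumerate}
\end{lem}

\begin{proof}
Since convolution is commutative,
\begin{equation}\label{eq:factor}
C=\mu-\mu*\kappa_\nu=\nu-\nu*\kappa_\mu.
\end{equation}
Thus $C_n\le\mu_n$ and $C_n\le\nu_n$, which gives the first two claims in (a). Moreover, $\mu*\nu=G*C$, so that
\[
0\le J_n=\sum_{j\le n}C_j(\R^d),\qquad \Gamma_N=\sum_{j\ge0}\theta_N^jC_j(\R^d).
\]
The positive parts of the $C_j$ have total mass at most $k$. Hence so do the negative parts. All remaining claims follow, the last one because $0\le\theta_{N'}^j-\theta_N^j\le j/N$.
\end{proof}

Let $0\le\alpha\le p^{*m}$ and $1\le m\le M$. We apply (b) to the walk without absorption and to the pair generated by $f=\frac{\mathrm d\alpha}{\mathrm dp^{*m}}(S_m)-\|\alpha\|$. Its two members have equal masses, so
\begin{equation}\label{eq:smooth}
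\big\|\alpha*p^{*(M-m)}-\|\alpha\|\,p^{*M}\big\|\le2\sqrt{m/M}.
\end{equation}
This bound also follows from the maximal correlation inequality in \cite{Dembo2001}.

The next lemma is the main tool. It says that a subsolution has essentially only one disjoint partner for which $\Gamma$ is nearly constant.

\begin{lem}\label{lem:unique}
Let $\nu$ and $\nu'$ both be $k$-disjoint from $\mu$. Write $C,J,\Gamma$ for the quantities of $(\mu,\nu)$, and $C',J',\Gamma'$ for those of $(\mu,\nu')$.
\begin{enumerate}
\item[(a)] For integers $m,M$ with $\max(k,2)\le m\le M\le N/2$,
\begin{multline*}
\Big\|\frac{\nu}{\|\nu\|_N}-\frac{\nu'}{\|\nu'\|_N}\Big\|_N\le6\Big(\frac{\Gamma_m}{\Gamma_N}+\frac{\Gamma'_m}{\Gamma'_N}-2\Big)\\
+\frac{34k^2}{\min(\Gamma_N,\Gamma'_N)}\Big(\frac1m+\sqrt{\frac mM}+\frac{\|\nu\|_M}{\|\nu\|_N}+\frac{\|\nu'\|_M}{\|\nu'\|_N}\Big).
\end{multline*}
\item[(b)] If $J_\infty>0$ and $\|\nu\|_N\to\infty$, then $\|\nu'-(J'_\infty/J_\infty)\nu\|_N=o(\|\nu\|_N)$.
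\end{enumerate}
\end{lem}

\begin{proof}
(a) We have the two exact identities
\begin{equation}\label{eq:exact}
\nu*C'=\nu'*C,\qquad \Gamma'_N\|\nu\|_N=\Gamma_N\|\nu'\|_N.
\end{equation}
So it suffices to show that $\nu*C'$ is close to $\Gamma_N'\nu$. We need three estimates.

First, let $R:=\sum_{n>m}\theta_N^n\|C_n'\|$. For $n>m$, we have $(\theta_m/\theta_N)^n\le\ee^{-1/2}\le2/3$. By Lemma~\ref{lem:WH}(a), this yields
\[
\Gamma'_m-\Gamma'_N=\sum_n(\theta_m^n-\theta_N^n)\,C'_n(\R^d)\ge\frac R3-\frac{k^2}m.
\]
We also have $|J_m'-\Gamma_N'|\le R+2km/N$.

Second, let $0\le i\le M$. The component of $\nu-\nu*\Pi^{*i}$ at time $n$ has norm $\|\nu_n\|$ if $n<i$, and norm $\|\nu_{n-i}\|-\|\nu_n\|$ if $n\ge i$. Therefore
\[
\|\nu-\nu*\Pi^{*i}\|_N\le2\sum_{n<M}\|\nu_n\|\le2\ee\|\nu\|_M.
\]

Third, let $C'^{[j]}$ be the restriction of $C'$ to time $j$, and set $B:=\sum_{j\le m}C'^{[j]}*\Pi^{*(M-j)}$. Then $B$ is concentrated at time $M$, where it equals $(\mu*\nu')_m*p^{*(M-m)}$. By Lemma~\ref{lem:WH}(b) and \eqref{eq:smooth},
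\[
\|B-J'_m\Pi^{*M}\|_N\le2k\sqrt{m/M}.
\]

In $\nu*C'$, we now replace $C'$ successively by $\sum_{j\le m}C'^{[j]}$, by $B$, by $J_m'\Pi^{*M}$, by $J_m'I$ and by $\Gamma_N'I$. Adding up the errors, we find
\begin{align*}
\frac{\|\nu*C'-\Gamma'_N\nu\|_N}{\|\nu\|_N}
&\le2R+\frac{2km}N+2k\sqrt{\frac mM}+6\ee k\frac{\|\nu\|_M}{\|\nu\|_N}\\
&\le6(\Gamma_m'-\Gamma_N')+17k^2\Big(\frac1m+\sqrt{\frac mM}+\frac{\|\nu\|_M}{\|\nu\|_N}\Big).
\end{align*}
We divide by $\Gamma_N'$, add the same bound with $\nu$ and $\nu'$ interchanged, and use \eqref{eq:exact}.

(b) By \eqref{eq:exact}, $\|\nu'\|_N/\|\nu\|_N\to J_\infty'/J_\infty$. This settles the case $J_\infty'=0$. Otherwise, let $N$, then $M$, and then $m$ tend to infinity in (a).
\end{proof}

For a space-time measure $\alpha$, let $\alpha^{(N)}$ be the image of $\sum_n\theta_N^n\,\delta_n\otimes\alpha_n$ under $(n,z)\mapsto(n/N,z/\sqrt N)$. This operation respects convolution. For $\alpha\ge0$, let $\bar\alpha^{(N)}:=\alpha^{(N)}/\|\alpha\|_N$, which is a probability measure on $[0,\infty)\times\R^d$.

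\begin{lem}\label{lem:half}
Assume \eqref{eq:V}. Let $\mu,\nu$ be $k$-disjoint subsolutions with $J_\infty>0$, such that $\|\mu\|_N$ and $\|\nu\|_N$ are both $O(\sqrt N)$ along some sequence $N\to\infty$. Then $\|\mu\|_N$ and $\|\nu\|_N$ are regularly varying with index $1/2$. Further, there are unit vectors $e_N$ such that
\[
\bar\mu^{(N_j)}\Rightarrow\Lambda^e,\quad\bar\nu^{(N_j)}\Rightarrow\Lambda^{-e},\qquad\text{whenever }N_j\to\infty\text{ and }e_{N_j}\to e.
\]
\end{lem}

\begin{proof}
Since $\|\mu_n\|$ is non-increasing, the time coordinate under $\bar\mu^{(N)}$ is stochastically smaller than under $\bar G^{(N)}$. By induction, $\int|z|^2\mu_n(\mathrm dz)\le d\sum_{j<n}\|\mu_j\|$, and so
\begin{equation}\label{eq:second}
\int|z|^2\di\bar\mu^{(N)}\le d.
\end{equation}
The same holds for $\nu$, so both families are tight. Let $\Lambda_+$ and $\Lambda_-$ be the weak limits of $\bar\mu^{(N_j)}$ and $\bar\nu^{(N_j)}$ along some sequence $N_j\to\infty$. By the stochastic domination, for every $\beta>0$,
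\begin{equation}\label{eq:tilt}
\frac{\|\mu\|_{\beta N_j}}{\|\mu\|_{N_j}}\to\int\ee^{(1-1/\beta)t}\di\Lambda_+.
\end{equation}

\emph{Step 1: The limits are infinitely divisible factors of $\Lambda$.}
By Lemma~\ref{lem:WH}, the Fourier transform of $\Gamma_N^{-1}C^{(N)}$ tends to $1$ pointwise. By the central limit theorem, $\bar G^{(N)}\Rightarrow\Lambda$. Hence $\mu*\nu=G*C$ implies $\Lambda_+*\Lambda_-=\Lambda$.

By \eqref{eq:factor}, $\mu=C*H$ with $H:=\sum_{i\ge0}\kappa_\nu^{*i}$. It follows that $\bar\mu^{(N)}=\Gamma_N^{-1}C^{(N)}*\bar H^{(N)}$, and thus $\bar H^{(N_j)}\Rightarrow\Lambda_+$. The laws $\bar H^{(N)}$ are compound geometric. So $\Lambda_+$ is infinitely divisible, and so is $\Lambda_-$.

By uniqueness in the L\'evy--Khintchine formula, $\Lambda_\pm$ have no Gaussian part and opposite drifts, and their L\'evy measures are $\chi_\pm t^{-1}\Lambda$ for functions $\chi_\pm\ge0$ with $\chi_++\chi_-=1$. The time components of both drifts are non-negative, so they vanish. If we tilt $\Lambda_+$ by $\ee^{(1-1/\beta)t}$ and normalize, we keep the drift and multiply the L\'evy measure by this factor. Hence the tilted law converges to the point mass at the drift, as $\beta\to0$. By \eqref{eq:second} at $\beta N_j$, its spatial second moment is at most $d\beta$. So the drifts are zero.

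\emph{Step 2: On $\{t>0\}$, the limits have densities $F_\pm$ with $F_+F_-=0$ a.e.}
We smooth $\bar\mu^{(N)}$ by adding the independent vector $(U_1/N,\xi/\sqrt N)$, with $\xi$ as in \eqref{eq:llt}, and call the resulting density on $\{t\ge1/N\}$ $F_N$. The corresponding density for $\nu$ vanishes a.e.\ on $\{F_N>0,\,t\ge k/N\}$. So it suffices to show that $(F_{N_j})$ is relatively compact in $L^1_{\mathrm{loc}}((0,\infty)\times\R^d)$.

Fix $0<4\eps<\delta<1$ and let $m:=\lfloor\eps N\rfloor$. For $(i+1)m\le n<(i+2)m$, we replace $\mu_n$ by $\mu_{im}*p^{*(n-im)}$, with an error of at most $\|\mu_{im}\|-\|\mu_{(i+2)m}\|$. If $n\ge\delta N$, then $im\ge\delta N/2$, and so $\|\mu_{im}\|\le2\ee\|\mu\|_N/(\delta N)$. Thus the errors for $n\ge\delta N$ sum to at most $4\ee(\eps/\delta)\|\mu\|_N$.

By \eqref{eq:llt}, up to a further error $o(1)$ in $L^1$, we may replace the rescaled and smoothed $p^{*(n-im)}$ by a Gaussian density with variance in $[\eps/2,2\eps]$. On $[\delta,1/\delta]\times\R^d$, the resulting functions are uniformly bounded. They are also uniformly Lipschitz on each of boundedly many time intervals. Since $\eps$ is arbitrary, relative compactness follows.

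\emph{Step 3: There are a unit vector $e$ and $v\in[-\infty,\infty]$ with $\chi_+=\1{\{z\cdot e>vt\}}$ a.e.}
Let $f_\pm$ be the minimum of $\ee^{-t-|z|}$ and the density of the L\'evy measure of $\Lambda_\pm$, extended by zero to $t\le0$. The convolution powers $f_\pm^{*i}$, $i\ge2$, are continuous. So the sets
\[
O_\pm:=\bigcup_{i\ge2}\{f_\pm^{*i}>0\}
\]
are open and closed under addition. The law $\Lambda_\pm$ is the convolution of the compound Poisson law with intensity $f_\pm$ and a driftless law of finite variation. The latter has $0$ in its support. Hence $F_\pm>0$ a.e.\ on $O_\pm$, and Step 2 gives $O_+\cap O_-=\emptyset$.

Let $K_\pm$ be the set of points $x$ such that $sx\in O_\pm$ for all sufficiently large real $s$. These are disjoint convex cones. If $x$ is a density point of $\{f_\pm>0\}$, then $2x\in O_\pm$. In that case, $\{s>0\colon sx\in O_\pm\}$ is a non-empty open additive semigroup, so it contains all large $s$. Thus $K_\pm$ contains almost every point of $\{\chi_\pm>0\}$. If one of the cones is empty, the claim holds with $v=\pm\infty$. Otherwise, we separate them by a hyperplane through the origin and use $\chi_++\chi_-=1$.

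\emph{Step 4: We have $v=0$.}
Let $\bar\Phi$ be the standard normal tail function. The limit in \eqref{eq:tilt} equals
\begin{equation}\label{eq:limit}
\exp\Big(\int_0^\infty(\ee^{-t/\beta}-\ee^{-t})\,\bar\Phi(v\sqrt t)\,\frac{\di t}t\Big).
\end{equation}
Write $2^{\Psi(v)}$ for its value at $\beta=2$. The function $\Psi$ decreases strictly from $\Psi(-\infty)=1$ to $\Psi(\infty)=0$, and $\Psi(0)=1/2$. With $\psi(N):=\log_2(\|\mu\|_{2N}/\|\mu\|_N)$, we obtain
\[
\psi(N_j)\to\Psi(v),\qquad\psi(2N_j)\to\Psi(\sqrt2\,v).
\]
Let $x\in(1/2,1)$. No $v$ satisfies $\Psi(v)\ge x\ge\Psi(\sqrt2\,v)$. Since the above applies to a subsequence of any sequence, we conclude that, for all large $N$, $\psi(N)\ge x$ implies $\psi(2N)\ge x$.

Suppose that some limit has $v<0$, and take $x\in(1/2,\Psi(v))$. Then $\psi(2^iN_j)\ge x$ for one large $j$ and all $i\ge0$. Hence $\|\mu\|_N\ge cN^x$ for all large $N$, contrary to the assumption. The same argument for $\nu$ excludes $v>0$.

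So \eqref{eq:limit} equals $\sqrt\beta$ for every limit point. This proves regular variation for $\mu$, and by symmetry for $\nu$. By \eqref{eq:WHBM}, every limit point of the pair is of the form $(\Lambda^e,\Lambda^{-e})$. The spatial mean of $\Lambda^e$ is a positive multiple of $e$, and means converge by \eqref{eq:second}. We can therefore take for $e_N$ the direction of $\int z\di\bar\mu^{(N)}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:ratio}}{Proof of Theorem 1}}

We may assume that $\gamma\le1$. Fix $k$ and $E\in\F_k$. No constant or error term below depends on $E$. For $\lambda\in[0,1]$, let $(\mu^\lambda,\nu^\lambda)$ be the pair generated by $\1E-\lambda$. With $R_n:=\mathrm d\rho_n^{\1E}/\mathrm d\rho_n$, this means that
\[
\mu_n^\lambda=(R_n-\lambda)^+\rho_n,\qquad\nu_n^\lambda=(\lambda-R_n)^+\rho_n,\qquad\text{for }n\ge k.
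\]
For an integer $s\ge1$ and $N=2^s$, we set
\begin{gather*}
\ell_s:=\frac1{\sqrt N}\sum_{n\ge k}\theta_N^nu_n,\qquad
r_s:=\frac{\sum_{n\ge k}\theta_N^n\,\P(E,\tau>n)}{\sum_{n\ge k}\theta_N^nu_n},\\
A_s(\lambda):=\frac{\|\mu^\lambda\|_N}{\sqrt N},\qquad B_s(\lambda):=\frac{\|\nu^\lambda\|_N}{\sqrt N}.
\end{gather*}
By \eqref{eq:log}, $\ell_s\ge cs^\gamma$ for large $s$. By construction and Lemma~\ref{lem:WH}(c),
\begin{equation}\label{eq:AB}
A_s(\lambda)-B_s(\lambda)=\ell_s(r_s-\lambda),\qquad A_s(\lambda)B_s(\lambda)\le k.
\end{equation}
Let $g_s:=A_s(r_s)=B_s(r_s)\le\sqrt k$. By \eqref{eq:double}, the norms $\|\mu^{r_s}\|_{2N}$ and $\|\nu^{r_s}\|_{2N}$ differ by at most $g_s\sqrt N$. Therefore
\begin{equation}\label{eq:speed}
|r_{s+1}-r_s|\le g_s/\ell_s.
\end{equation}
This alone would prove convergence for $\gamma>1$. To reach $\gamma>1/2$, we show that $g_s$ is mostly small while $r_s$ moves to new values. More precisely, we claim that, for large $T$,
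\begin{equation}\label{eq:osc}
\max_{T\le s\le2T}|r_s-r_T|\le c\,T^{1/2-\gamma}(\log T)^{9/2}.
\end{equation}
Since $E$ can be replaced by its complement, it suffices to bound $r_T-\underline r_{2T}$, where $\underline r_s:=\min_{T\le t\le s}r_t$. This difference is the sum of the terms
\[
d_s:=\underline r_s-\underline r_{s+1}\in[0,g_s/\ell_s],\qquad T\le s<2T.
\]

\emph{Step 1: Choice of scales.}
The terms with $g_s/\ell_s\le T^{-2}$ contribute at most $1/T$. We sort the other indices $s$ with $d_s>0$ into classes, according to the powers of two $g$ and $\ell$ for which $g\le g_s<2g$ and $\ell\le\ell_s<2\ell$. For a non-empty class,
\[
T^{-2}\le g\le\sqrt k,\qquad cT^\gamma\le\ell\le\sqrt k\,T^2.
\]
So there are $O(\log^2T)$ classes. Fix one of them, let $\Delta$ be the sum of its terms $d_s$, and put $\eps:=g/\ell$. Then $2\eps>T^{-2}$. By \eqref{eq:speed}, every $s$ in the class satisfies $d_s\le2\eps$ and $\underline r_s\le r_s\le\underline r_s+2\eps$. In particular,
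\begin{equation}\label{eq:first}
\Delta\le2T\eps.
\end{equation}

Let $w:=\lceil\log^2T\rceil$. We cut the class into consecutive blocks, ending a block as soon as its terms sum to at least $2w\eps$. Let $s_0<\dots<s_P$ be the first elements of the blocks, and set $\lambda_i:=r_{s_i}$ and $N_i:=2^{s_i}$. Then
\begin{equation}\label{eq:blocks}
\Delta\le(P+1)(2w+2)\eps,\qquad N_{i+1}\ge2^wN_i,\qquad\lambda_i-\lambda_{i+1}\ge2\eps.
\end{equation}

For $0\le\lambda\le\lambda_{i+1}$, we have $B_{s_i}(\lambda)\le g_{s_i}\le2g\le\ell(\lambda_i-\lambda)$. So \eqref{eq:AB} gives
\begin{equation}\label{eq:A}
T^{-2}\le\ell(\lambda_i-\lambda)\le A_{s_i}(\lambda)\le3\ell(\lambda_i-\lambda).
\end{equation}
For $i<j$, Lemma~\ref{lem:WH}(c) gives $A_{s_i}(\lambda_j)B_{s_i}(\lambda_j)\ge g_{s_j}^2-k^22^{-T}\ge g^2/2$. Hence
\begin{equation}\label{eq:B}
\sqrt k\ge B_{s_i}(\lambda_j)\ge\frac{g^2}{6\ell(\lambda_i-\lambda_j)}\ge T^{-7}.
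\end{equation}

\emph{Step 2: There are few blocks.}
Let $w+2\le j<P$. We will apply Lemma~\ref{lem:unique}(a) to
\[
\mu:=\mu^{\lambda_j},\qquad\nu:=\nu^{\lambda_j},\qquad\nu':=\nu^{\lambda_P}.
\]
By \eqref{eq:A} and \eqref{eq:B}, both $\Gamma_{N_i}$ and $\Gamma'_{N_i}$ lie in $[T^{-9},k]$ for $i<j$. Consider the ratios $\Gamma_{N_{i-2}}/\Gamma_{N_i}$ and $\Gamma'_{N_{i-2}}/\Gamma'_{N_i}$ for the indices $i=j-1,j-3,\ldots$ with $i\ge j-w$. Each ratio is at least $1-o(1)$ as $T\to\infty$, by Lemma~\ref{lem:WH}(c). The product of all of them is at most $k^2T^{18}$. Since there are at least $w/2$ indices and $w/\log T\to\infty$, there is one index $i$ for which both ratios are at most $1.01$.

We take $m=N_{i-2}$, $M=N_{i-1}$ and $N=N_i$. By \eqref{eq:blocks} and \eqref{eq:B}, the last term in Lemma~\ref{lem:unique}(a) is $O(T^{16}2^{-w/2})=o(1)$. Thus the normalized versions of $\nu$ and $\nu'$ are at distance at most $1/4$. For $n\ge k$, the measure $\nu_n'$ is carried by $\{R_n<\lambda_P\}$, and the times $n<k$ carry only a fraction $o(1)$ of $\|\nu\|_N$. Hence at least half of $\|\nu\|_N$ comes from the sets $\{R_n<\lambda_P\}$, $n\ge k$.

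Let $\lambda:=(\lambda_j+\lambda_P)/2$. On these sets, $\lambda-R_n\ge(\lambda_j-R_n)/2$. Therefore $B_{s_i}(\lambda)\ge B_{s_i}(\lambda_j)/4$. By \eqref{eq:AB}, \eqref{eq:A} and \eqref{eq:B},
\[
k\ge A_{s_i}(\lambda)B_{s_i}(\lambda)\ge\frac{g^2}{48}\cdot\frac{\lambda_j-\lambda_P}{\lambda_i-\lambda_j}.
\]
Since $\lambda_{j-w}\ge\lambda_i$, we arrive at
\[
\lambda_{j-w}-\lambda_P\ge\Big(1+\frac{g^2}{48k}\Big)(\lambda_j-\lambda_P).
\]
We iterate this inequality, starting from $j=P-1$. As $\lambda_{P-1}-\lambda_P\ge T^{-2}$ and $\lambda_0-\lambda_P\le1$, we obtain $P+1\le c\,w\,g^{-2}\log T$. This bound is trivial if $P\le w+2$.

\emph{Step 3: Conclusion.}
By \eqref{eq:blocks} and Step 2, $\Delta\le c\,\eps g^{-2}\log^5T$. Multiplying with \eqref{eq:first}, we get
\[
\Delta^2\le c\,T\ell^{-2}\log^5T\le c\,T^{1-2\gamma}\log^5T.
\]
Summing over the classes proves \eqref{eq:osc}. The right-hand side of \eqref{eq:osc} is summable over $T=2^i$, so $r_s$ converges, uniformly in $E\in\F_k$. For $2^s\le n<2^{s+1}$ and $n\ge k$, we have
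\[
u_n\,|\P^{(n)}(E)-r_s|\le\max\big(\|\mu_n^{r_s}\|,\|\nu_n^{r_s}\|\big)\le\ee\sqrt k\,2^{-s/2}=o(u_n).
\]
Hence $\P^{(n)}$ converges in total variation on $\F_k$.

By the Markov property, $\P^{(n)}(E)=\E[h_{k,n}(S_k);E,\tau>k]$, where $u_nh_{k,n}(x)$ is the probability of surviving until time $n$ from position $x$ at time $k$. Thus $h_{k,n}$ converges in $L^1(\rho_k)$ to some $h_k$. Kolmogorov's extension theorem now gives (a).

In the setting of (b), we obtain $\P_x(\tau>n-k)/u_n\to h_k(x)$ whenever $\rho_k(\{x\})>0$. By irreducibility, we can take $x=0$ and some $k\ge1$. So $u_{n-k}/u_n$ converges, and the limit is $1$ because $u_n$ does not decay exponentially. By monotonicity, $u_{n-1}/u_n\to1$. Hence $h(x):=h_k(x)$ does not depend on $k$ and is the limit in (b). The consistency of $\Q$ on $\F_k$ and $\F_{k+1}$ gives $h(x)=\E_x[h(S_1);\tau>1]$. Irreducibility and $h(0)=1$ then give $h>0$.

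The counterexample for $\gamma=1/2$ was given in Section~\ref{sec:examples}. \qed

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:two}}{Proof of Theorem 2}}

\emph{Step 1: The two phases.}
Let $E_0\in\F_{k_0}$ be an event that is not forgotten. The supremum in the definition of forgetting equals $\|\mu_n^\lambda\|/u_n=\|\nu_n^\lambda\|/u_n$, where $\lambda=\P^{(n)}(E_0)$ and $(\mu^\lambda,\nu^\lambda)$ is generated by $\1{E_0}-\lambda$. Both quotients are $1$-Lipschitz in $\lambda$. By compactness, there are a fixed $\lambda$, a number $\delta>0$ and an infinite set $\mathcal N$ of integers such that the pair $(\mu,\nu)$ generated by $f_0:=\1{E_0}-\lambda$ satisfies
\begin{equation}\label{eq:N}
\|\mu_n\|,\ \|\nu_n\|\ge2\delta u_n,\quad\text{for }n\in\mathcal N.
\end{equation}
In particular, $2\delta\le\lambda\le1-2\delta$. By \eqref{eq:C} and Lemma~\ref{lem:WH}(b), $J_\infty(\mu,\nu)>0$. For $N\in\mathcal N$, both $\|\mu\|_N$ and $\|\nu\|_N$ are at least $c\sqrt N$, and their product is at most $k_0N$. Thus
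\begin{equation}\label{eq:balanced}
\|\mu\|_N\asymp\|\nu\|_N\asymp\sqrt N,\quad\text{for }N\in\mathcal N.
\end{equation}
By monotonicity, both norms tend to infinity as $N\to\infty$.

\emph{Step 2: There is no further phase.}
We claim that, for every $k$ and every bounded $\F_k$-measurable $f$, there are numbers $\alpha_\pm(f)$ with
\begin{equation}\label{eq:decomp}
\|\rho^f-\alpha_+(f)\mu-\alpha_-(f)\nu\|_N=o(\|\mu\|_N+\|\nu\|_N).
\end{equation}
We may assume that $k\ge k_0$ and $0\le f\le1$. Let $(\mu',\nu')$ be the pair generated by $f_0+\delta f$. For $n\ge k$, we have $\mu_n'\ge\mu_n$ and $\nu'_n\le\nu_n$. So $\nu'$ is $k$-disjoint from $\mu$, and Lemma~\ref{lem:unique}(b) gives
\begin{equation}\label{eq:y}
\|\nu'-y\nu\|_N=o(\|\nu\|_N),\qquad y:=\frac{J_\infty(\mu,\nu')}{J_\infty(\mu,\nu)}\le1.
\end{equation}
By \eqref{eq:N}, $\|\nu_n'\|\ge\delta u_n$ for large $n\in\mathcal N$, so that $J_\infty(\mu,\nu')>0$. We can therefore apply Lemma~\ref{lem:unique}(b) once more, now to the two partners $\mu$ and $\mu'$ of $\nu'$. This gives $\|\mu'-x\mu\|_N=o(\|\mu\|_N)$ for some $x\ge1$. Since $\delta\rho_n^f=(\mu_n'-\mu_n)+(\nu_n-\nu_n')$ for $n\ge k$, the claim follows with
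\[
\alpha_+(f)=(x-1)/\delta\ge0,\qquad\alpha_-(f)=(1-y)/\delta\ge0.
\]

\emph{Step 3: The coefficients are Doob transforms.}
By disjointness and \eqref{eq:balanced}, the coefficients in \eqref{eq:decomp} are unique. Hence $\alpha_\pm$ are positive linear functionals that do not depend on $k$. Since $\alpha_\pm(f_0)=\pm1$, we have $\alpha_\pm(1)>0$. We set $\Q_\pm(E):=\alpha_\pm(\1E)/\alpha_\pm(1)$. Then $\Q_+(E_0)>\lambda>\Q_-(E_0)$.

To prove countable additivity on $\F_k$, let $0\le f_i\uparrow1$ be $\F_k$-measurable. For fixed $n$, the number $J_n(\mu,\nu')$ is continuous under bounded pointwise convergence of $f$. Since $J_\infty=\inf_{n\ge k}J_n$, the number $y=y(f)$ in \eqref{eq:y} satisfies $\limsup_iy(f_i)\le y(1)$. Thus $\liminf_i\alpha_-(f_i)\ge\alpha_-(1)$, and so $\alpha_-(f_i)\to\alpha_-(1)$ by positivity. Replacing $f_0$ by $-f_0$ gives the same for $\alpha_+$. Hence $\Q_\pm$ extend to probability measures on path space.

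For $\F_k$-measurable $f$, the numbers $\alpha_\pm(f)$ depend on $f$ only through $\rho_k^f$. So, on $\F_k$, the measures $\Q_\pm$ have densities with respect to $\P(\,\cdot\,,\tau>k)$ that are functions of $S_k$. In other words, they are Doob transforms.

Finally, we set
\[
a_n^+:=\alpha_+(1)\|\mu_n\|,\qquad a_n^-:=\alpha_-(1)\|\nu_n\|,
\]
and let $D_n^\pm$ be a Hahn decomposition for $\rho_n^{f_0}$. Since $\|\mu\|_n+\|\nu\|_n\le4\sum_{m\le n}u_m$, relation \eqref{eq:two} follows from \eqref{eq:decomp}. Lemma~\ref{lem:WH}(b) gives \eqref{eq:SA}, with $K=\alpha_+(1)\alpha_-(1)J_\infty(\mu,\nu)$. For $n\in\mathcal N$, we have $a_n^\pm\ge cn^{-1/2}$ by \eqref{eq:N}, and $\sum_{m\le n}u_m=O(\sqrt n)$ by \eqref{eq:balanced} and \eqref{eq:decomp}. So both phases are present. Sharpness was shown in Section~\ref{sec:examples}. \qed

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:scaling}}{Proof of Theorem 3}}

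We keep the notation of the preceding proof. By \eqref{eq:balanced}, Lemma~\ref{lem:half} applies to $(\mu,\nu)$. Karamata's theorem for monotone sequences yields
\begin{equation}\label{eq:karamata}
\alpha_+(1)\|\mu\|_n\sim\sqrt\pi\,n\,a_n^+,\qquad\alpha_-(1)\|\nu\|_n\sim\sqrt\pi\,n\,a_n^-.
\end{equation}
So the sequences $a_n^\pm$ are regularly varying with index $-1/2$, and $\pi na_n^+a_n^-\to K$. This is the first assertion, with $L(n):=(a_n^+/a_n^-)^{1/2}$.

In particular, the right-hand side of \eqref{eq:two} is $o(n(a_n^++a_n^-))$. By monotonicity, $\P(E,\tau>n)$ lies between the averages of $\P(E,\tau>m)$ over $m\in[n,(1+\eps)n]$ and over $m\in[(1-\eps)n,n]$. Using \eqref{eq:two} and letting $\eps\to0$, we obtain $u_n\sim a_n^++a_n^-$ and the second assertion.

We turn to the scaling limit, with $e_n$ from Lemma~\ref{lem:half}. It suffices to consider subsequences along which $e_n\to e$ and $a_n^+/u_n\to b\in[0,1]$. We have to show that the conditioned law of $\hat S_n$ converges to
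\[
\mathbb W:=b\,\mathrm{Law}(W^e)+(1-b)\,\mathrm{Law}(W^{-e}).
\]
By \eqref{eq:decomp} with $f=1$, Lemma~\ref{lem:half} and \eqref{eq:karamata},
\begin{equation}\label{eq:F}
\begin{gathered}
\frac{\rho^{(n)}}{nu_n}\Rightarrow\ee^{-t}F(t,z)\di t\di z,\\
F(t,z):=\frac{\sqrt{2\pi}}t\big(b\,(z\cdot e)^++(1-b)(z\cdot e)^-\big)\varphi_t(z).
\end{gathered}
\end{equation}
Fix $\delta\in(0,1)$. For $m\le m'$, we have $\|\rho_{m'}-\rho_m*p^{*(m'-m)}\|=u_m-u_{m'}$, and $u_n$ is regularly varying. Hence, averaging \eqref{eq:F} over short time intervals after $\delta$ shows that
\[
u_n^{-1}\,\P\big(S_{\lfloor\delta n\rfloor}/\sqrt n\in\cdot\,,\ \tau>\delta n\big)\Rightarrow F(\delta,z)\di z.
\]
By Donsker's theorem,
\[
\Xi_n:=u_n^{-1}\,\P\big(\hat S_n|_{[\delta,1]}\in\cdot\,,\ \tau>\delta n\big)\Rightarrow\Xi,
\]
where $\Xi$ is the law of a Brownian motion started at time $\delta$ from the finite measure $F(\delta,z)\di z$. Let $O$ be the open set of paths on $[\delta,1]$ that avoid the hyperplane $e^\perp$. By the standard description of the meander, the restriction $\Xi|_O$ is the law of the path on $[\delta,1]$ under $\mathbb W$. In particular, $\Xi(O)=1$.

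Next, we show that absorption away from $e^\perp$ is negligible. Let $\zeta$ be smooth with compact support in $(0,\infty)\times(\R^d\setminus e^\perp)$. Since $\P(\tau=m+1,S_\tau\in\cdot\,)=\rho_m*p-\rho_{m+1}$, summation by parts gives
\begin{multline*}
\E\Big[\zeta\Big(\frac\tau n,\frac{S_\tau}{\sqrt n}\Big);\tau<\infty\Big]\\
=\sum_{m\ge0}\int\E\Big[\zeta\Big(\frac{m+1}n,\frac{z+X_1}{\sqrt n}\Big)-\zeta\Big(\frac mn,\frac z{\sqrt n}\Big)\Big]\rho_m(\mathrm dz).
\end{multline*}
By \eqref{eq:V}, the integrand equals $n^{-1}(\partial_t+\frac12\Delta_z)\zeta(m/n,z/\sqrt n)+o(1/n)$, uniformly in $m$ and $z$. It vanishes unless $m=O(n)$. So, by \eqref{eq:F}, the expression divided by $u_n$ tends to
\[
\iint F\cdot\big(\partial_t+\tfrac12\Delta_z\big)\zeta\di t\di z=0,
\]
because $F$ solves the heat equation off the hyperplane.

Let $\Xi_n'$ be the law of $\hat S_n|_{[\delta,1]}$ under $\P^{(n)}$. Then $\Xi_n'\le\Xi_n$, so $(\Xi_n')$ is tight. The difference $\Xi_n-\Xi_n'$ comes from the paths absorbed during $(\delta n,n]$. By the preceding paragraph, it gives mass $o(1)$ to the paths that stay in a given compact subset of $\R^d\setminus e^\perp$. Hence every limit point of $(\Xi_n')$ agrees with $\Xi$ on $O$. Being a probability measure, it equals $\Xi|_O$.

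It remains to control the interval $[0,\delta]$. Doob's inequality for the martingale $S_{m\wedge\tau}$ gives, for $\eta>0$,
\[
\P^{(n)}\Big(\max_{m\le\lceil\delta n\rceil}|S_m|>\eta\sqrt n\Big)\le\frac{d\sum_{m\le\delta n}u_m}{\eta^2\,n\,u_n}\to\frac{2d\sqrt\delta}{\eta^2}.
\]
Letting $\delta\to0$ completes the proof. \qed

\end{document}
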